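\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oE}{\overline{E}}
\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\hfill\rule{2.3mm}{2.3mm}\vspace{0.2in}}

\begin{document}
\title{\bf Type Change and Symplectic Ends\\ of Generalized Complex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a symplectic manifold can be altered on a small set so that it becomes a generalized complex manifold with type change. The basic observation is that pseudoholomorphic spheres remain available in the symplectic locus of a generalized complex manifold whose canonical bundle has vanishing real Chern class. No condition is placed on the singularities of the type change locus.

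We deduce that a generalized complex manifold with vanishing first Chern classes which agrees at infinity with $\RR^{2n}$, or with a subcritical Stein manifold, is symplectic everywhere. In dimension at least six, such Chern classes also exclude an overtwisted convex boundary. In particular, there are symplectic forms near the boundary of a ball which extend formally, but do not extend as generalized complex structures. An example shows that convexity is essential.
\end{abstract}

\section{Introduction}

Generalized complex geometry places complex and symplectic manifolds in one framework \cite{Hitchin,Gualtieri}. Its local theory is governed by holomorphic Poisson structures: near each point, a generalized complex manifold is equivalent to the product of a symplectic manifold and a holomorphic Poisson manifold \cite{Bailey}. This is the reason why Chen, Fino and Poon study holomorphic Poisson structures and their cohomology on nilmanifolds \cite{CFP}. Their invariant structures have constant type. In general the rank of the Poisson structure varies, and a manifold may be symplectic on an open set without being symplectic everywhere.

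Type change brings new freedom. Cavalcanti and Gualtieri found a surgery along symplectic tori which inserts a type change locus into a symplectic four-manifold, and they obtained manifolds which are neither complex nor symplectic \cite{CG}. Later work concerns mostly stable structures, whose type change locus is smooth \cite{CG2} or has normal crossings \cite{CKW}. For their relation with symplectic geometry in dimension four, see \cite{CW}.

It is natural to ask how far this freedom goes. Can type change be created inside a Darboux ball? Does it provide extensions of symplectic boundary data which have no symplectic extension? The second question is the relative form of the existence problem. For boundary data of complex type, one obtains obstructions from analytic continuation. A symplectic form has no such rigidity. Moreover, type change does remove the obstruction coming from Stokes' theorem, as we recall in Section \ref{examples}.

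In this note we show that it does not remove Gromov's obstructions. Theorem \ref{main} states that a generalized complex manifold with vanishing first Chern classes, which is symplectic and of the form $W\times\CC$ at infinity, has no type change at all. The hypothesis on Chern classes is automatic when $H^2(M,\RR)=0$. The structure may be twisted by any closed three-form, and it need not be stable. It follows that the theorem of Eliashberg, Floer and McDuff on fillings of the standard sphere holds for generalized complex fillings with $b_2=0$. In Theorem \ref{overtwisted} we deduce that overtwisted contact manifolds of dimension at least five have no generalized complex fillings with vanishing first Chern classes.

Filling a manifold by holomorphic spheres is the method of Gromov \cite{Gromov} and McDuff \cite{McDuff}; for the ends $W\times\CC$, see Barth, Geiges and Zehmisch \cite{BGZ}. The difficulty here is that the symplectic locus is not compact, and its symplectic form has poles of arbitrary order along a singular set. We use an almost complex structure which is smooth across the poles. It is tamed uniformly, and the poles lie on the zero set of a pseudoholomorphic section. These two facts are familiar in generalized K\"ahler geometry \cite{Gualtieri2,Hitchin2}. We observe that they need only one integrable structure, and that together they keep spheres of bounded area away from the poles (Proposition \ref{confinement}).

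We do not decide which closed almost complex manifolds are generalized complex. Nor do we know whether the hypothesis on Chern classes can be removed.

\section{Generalized complex structures}

We first fix notation, following \cite{Gualtieri}. Let $M$ be a connected manifold of dimension $2n\geq 4$, with a closed real three-form $H$. The bundle $TM\oplus T^*M$ has a pairing with $\langle X+\xi,X+\xi\rangle=\xi(X)$. It acts on forms by
\[
(X+\xi)\cdot\rho=\iota_X\rho+\xi\wedge\rho .
\]
A generalized almost complex structure is an orthogonal complex structure $\JJ$ on this bundle. Its $+i$-eigenbundle $L$ is the annihilator of a line bundle $K\subset\wedge^\bullet T^*M\otimes\CC$, the canonical bundle. The structure is integrable if every local generator $\rho$ of $K$ satisfies
\begin{equation}\label{integrable}
d\rho+H\wedge\rho=(Y+\eta)\cdot\rho
\end{equation}
for some smooth complex section $Y+\eta$.

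All our structures are integrable unless stated otherwise, and all are symplectic at some point. Then $\rho=\rho_0+\rho_2+\cdots$ has even degree. The assignment $\overline\rho\mapsto\overline\rho_0$ is a section $s$ of the line bundle $\Lambda=\overline K^*$. We fix a Hermitian metric on $\Lambda$, and put
\[
D=\{s=0\},\qquad U=M\setminus D .
\]
We call $U$ the symplectic locus. On $U$, the bundle $K$ is spanned by $e^{B+i\omega}$, where
\begin{equation}\label{poles}
B+i\omega=\rho_2/\rho_0 .
\end{equation}
The form $\omega$ is symplectic and $dB=-H$. We say that $M$ is \emph{symplectic everywhere} if $D$ is empty.

Choose a maximal $\JJ$-invariant subbundle $C_+$ of $TM\oplus T^*M$ on which the pairing is positive definite. It is the graph of a bundle map $\gamma:TM\to T^*M$. Projection to $TM$ carries the pairing to a metric $g$, with $g(X,X)=\gamma(X)(X)$. It carries $\JJ$ to a $g$-orthogonal almost complex structure $J_+$. Any two choices of $C_+$ are homotopic.

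\begin{definition}
The structure has \emph{vanishing first Chern classes} if $c_1(K)$ and $c_1(TM,J_+)$ are zero in $H^2(M,\RR)$.
\end{definition}

\begin{definition}\label{adapted}
A smooth almost complex structure $J$ on $M$ is \emph{adapted} if the following hold.
\begin{enumerate}
\item There is a Riemannian metric $g$ on $M$ such that $\omega(X,JX)\geq g(X,X)$ for all $X\in TU$.
\item There is a complex linear connection on $\Lambda$ such that $\nabla^{0,1}s=0$ with respect to $J$.
\end{enumerate}
\end{definition}

The second condition holds as soon as some connection satisfies $\nabla^{0,1}s=b\otimes s$ for a smooth form $b$ on $M$, since we may subtract $b$ from it. By a partition of unity, both conditions are local on $M$.

\begin{lemma}\label{existence}
The almost complex structure $J_+$ is adapted.
\end{lemma}
\bproof
Let $X$ be a real vector and $Z=X-iJ_+X$. Then $Z+\gamma(Z)$ lies in $L$. The part of degree one in $(Z+\gamma(Z))\cdot\rho=0$ is
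\begin{equation}\label{degree one}
\iota_Z\rho_2+\rho_0\,\gamma(Z)=0 .
\end{equation}
On $U$, evaluate this on $\overline Z$ and use (\ref{poles}):
\[
\gamma(Z)(\overline Z)=-(B+i\omega)(Z,\overline Z)=2\omega(X,J_+X)-2iB(X,J_+X).
\]
The real part of the left side is $g(X,X)+g(J_+X,J_+X)$. Hence $\omega(X,J_+X)=g(X,X)$.

The part of degree one in (\ref{integrable}) is $d\rho_0=\iota_Y\rho_2+\rho_0\eta$. Together with (\ref{degree one}), it gives
\[
d\rho_0(Z)=\rho_0\bigl(\gamma(Z)(Y)+\eta(Z)\bigr)
\]
at every point, including the points of $D$. After conjugation, this says that $\overline\partial\,\overline\rho_0$ is the product of $\overline\rho_0$ and a smooth form.
\eproof

We shall need to perturb $J$ at all points of $U$, however close to $D$.

\begin{lemma}\label{perturbation}
Let $J_0$ be adapted.
\begin{enumerate}
\item An almost complex structure which equals $J_0$ near $D$, and is tamed by $\omega$ on $U$, is adapted.
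\item Let $A$ be a smooth endomorphism of $TM$ which anticommutes with $J_0$ and is supported in a fixed compact set. If $\sup|A|$ is small enough, then $J=J_0\exp(|s|^2A)$ is adapted.
\end{enumerate}
\end{lemma}
\bproof
The first part holds because the conditions are local, and the second condition is empty where $s\neq0$.

For the second part, write $J-J_0=|s|^2A'$. Here $A'$ is smooth, and it is small when $A$ is small. By (\ref{poles}), $|s|\,\omega$ is bounded on compact subsets of $M$. Therefore $\omega(X,JX)\geq\frac12g(X,X)$ for small $A$.

Let $\nabla$ be the connection associated with $J_0$. With respect to $J$,
\[
\nabla^{0,1}s=\tfrac12(\nabla s+i\,\nabla s\circ J)=\tfrac i2\,|s|^2\,\nabla s\circ A'=\tfrac i2\,(\nabla s\circ A',s)\,s ,
\]
where $(\cdot,\cdot)$ is the Hermitian metric of $\Lambda$. This is a smooth multiple of $s$.
\eproof

\section{Spheres in the symplectic locus}

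A $J$-sphere is a non-constant $J$-holomorphic map from $S^2$. We use Gromov's compactness theorem in its almost complex form \cite{Gromov,Hummel}: a sequence of $J$-spheres lying in a compact set, with bounded Riemannian area, has a subsequence converging to a connected tree of holomorphic spheres. The images converge in the Hausdorff sense, and the homology class is preserved. This form of the theorem does not require a symplectic structure.

\begin{proposition}\label{confinement}
Suppose that $c_1(K)=0$ in $H^2(M,\RR)$ and that $J$ is adapted. Let $u_k$ be $J$-spheres in $U$ with bounded $\omega$-area. Suppose that they lie in a fixed compact subset of $M$, and that each meets a fixed compact subset of $U$. Then a subsequence converges to a tree of spheres contained in $U$. Moreover, the union of all the images $u_k(S^2)$ is relatively compact in $U$.
\end{proposition}
\bproof
By the first condition of Definition \ref{adapted}, the Riemannian areas are bounded. So a subsequence converges in $M$, and the limit meets $U$.

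Let $v$ be a component of the limit which meets $U$. The connection $v^*\nabla$ makes $v^*\Lambda$ a holomorphic line bundle on $S^2$. By the second condition, $v^*s$ is a holomorphic section, and it is not identically zero. The bundle has degree zero, so the section has no zeros. Thus $v$ lies entirely in $U$. The same then applies to the adjacent components, and hence to the whole tree.

If the last statement failed, a subsequence would contain points converging to $D$. Its limit would meet $D$, which we have excluded.
\eproof

We now describe the ends. Let $(W,\omega_W=d\lambda)$ be the completion of a connected Liouville domain of dimension $2n-2$. Outside the domain, $W$ is $[1,\infty)\times N_W$, with $\lambda=r\alpha_W$ for a contact form $\alpha_W$. We put $r=1$ on the domain. For $R>1$, let
\[
E=(W\times\CC)\setminus\bigl(\{r<R\}\times\{|z|<R\}\bigr),
\]
with the product symplectic form. By a \emph{convex end} we mean
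\[
E'=[1,\infty)\times N',\qquad \omega=d(r'\alpha'),
\]
where $(N',\alpha')$ is a closed contact manifold, possibly disconnected or empty.

\begin{theorem}\label{main}
Let $M$ be a connected generalized complex manifold of dimension $2n\geq4$, twisted by any closed three-form, with vanishing first Chern classes. Suppose that $M$ contains $E$ and a convex end $E'$ as disjoint closed subsets, with relatively compact complement. Suppose that near $E\cup E'$ the structure is given by their symplectic forms. Then $M$ is symplectic everywhere, and $E'$ is empty.
\end{theorem}

It is enough that the structure be a $B$-field transform of the symplectic one near the ends. Indeed, one extends that two-form to $M$ and transforms by its negative, which only changes $H$.

\section{The proof of Theorem \ref{main}}

We count spheres passing through a path which starts far out in $E$. If the theorem fails, the path can be made to end at a point which these spheres do not reach.

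Identify the disc $\{|z|<2R\}$ symplectically with $S^2\setminus\{\infty\}$, where $S^2$ has area $a=4\pi R^2$. Remove $W\times\{|z|\geq2R\}$ from $M$ and add
\[
\Sigma=W\times\{\infty\}.
\]
We obtain a generalized complex manifold $\oM$, in which $E$ is replaced by
\[
\oE=(W\times S^2)\setminus\bigl(\{r<R\}\times\{|z|<R\}\bigr).
\]
From now on, $U$ denotes $\oM\setminus D$. The open set $O=\oM\setminus(\oE\cup E')$ is relatively compact and contains $D$. The spheres $\{w\}\times S^2$ with $r(w)\geq R$ will be called \emph{fibers}.

Choose a compatible $J_W$ on $W$ with $dr\circ J_W=-\lambda$ for $r\geq1$. Choose a structure of the same kind on $E'$, and a positively oriented complex structure $j$ on $S^2$. The space of linear complex structures tamed by a symplectic form is contractible. Hence there is an almost complex structure $J_0$ on $\oM$, tamed by $\omega$ on $U$, which equals $J_+$ near $D$, equals $J_W\oplus j$ near $\oE$, and is the chosen one near $E'$. It is homotopic to $J_+$, and it is adapted by Lemmas \ref{existence} and \ref{perturbation}.

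Let $\chi\geq0$ be a smooth function which is positive exactly on $O$. We consider the structures
\begin{equation}\label{family}
J=J_0\exp(\chi|s|^2A),
\end{equation}
with $A$ small and anticommuting with $J_0$. They are adapted, and they equal $J_0$ on $\oE\cup E'$.

\begin{lemma}\label{spheres}
Let $u$ be a $J$-sphere in $\oM$.
\begin{enumerate}
\item The sphere $u$ does not meet $\{r'>1\}$. If it meets $\{r>R\}$, or if it misses $O$, then it is a branched cover of a fiber.
\item We have $u\cdot\Sigma\geq0$, with equality only if $u$ misses $\Sigma$.
\item We have $\langle c_1(T\oM,J),u\rangle=2\,u\cdot\Sigma$. Moreover, $c_1(K)=0$ in $H^2(\oM,\RR)$.
\end{enumerate}
\end{lemma}
\bproof
The functions $r\circ u$ and $r'\circ u$ are subharmonic where $r>R$ and $r'>1$ respectively. By the maximum principle, a sphere which meets one of these regions is contained in it. A sphere which misses $O$ also lies in $\oE$ or in $E'$. The forms on $E'$ and on $W$ are exact. Therefore $E'$ contains no $J$-sphere, and a $J$-sphere in $\oE$ has constant projection to $W$. This proves the first part.

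Near $\Sigma$ the projection to $S^2$ is holomorphic, and $\Sigma$ contains no $J$-sphere. This proves the second part.

Both Chern classes vanish on $\oM\setminus\Sigma$, which is an open subset of $M$. Since $\Sigma$ is connected, both are real multiples of its Poincar\'e dual. On a fiber they take the values $2$ and $0$ respectively.
\eproof

We next choose $J$ generically. Recall the standard transversality theorem for simple spheres; see \cite[Chapter 3 and Section 6.2]{MS} and \cite[Chapter 4]{Wendl}. If $J$ may be varied freely in an open set, then for generic $J$ every simple sphere meeting that set is regular. Moreover, on the space of pairs of such spheres with distinct images, each with a marked point, the evaluation map is transverse to the diagonal.

The proof of this theorem only uses variations of $J$ supported near an injective point of each sphere. The factor $\chi|s|^2$ is positive on $O\cap U$. Hence the proof applies to the family (\ref{family}), with $A$ in one of Floer's Banach spaces of smooth sections, and to the simple spheres in $U$ which meet $O$. Fix such a generic $J$.

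By Lemma \ref{spheres}, the only other simple spheres are the fibers. Along a fiber, the linearized Cauchy--Riemann operator is the standard one on $TS^2\oplus(S^2\times T_wW)$. So the fiber is regular, and evaluation at a marked point is a submersion. Both transversality statements therefore hold for all simple spheres in $U$.

Consider the following spaces, each taken modulo reparametrization.
\begin{itemize}
\item $\mathcal M$ consists of pairs $(u,p)$, where $p\in S^2$ and $u$ is a $J$-sphere in $U$ with $u\cdot\Sigma=1$. Such a sphere is simple.
\item $\mathcal B$ consists of pairs $(v,p')$, where $p'\in S^2$ and $v$ is a simple $J$-sphere in $U$ with $v\cdot\Sigma=0$.
\item $\mathcal P$ consists of an element $(u,p)$ of $\mathcal M$, an element $(v,p')$ of $\mathcal B$, and a point $p''\in S^2$ with $u(p'')=v(p')$.
\end{itemize}
Simple spheres with one marked point form a manifold of dimension $2n+2c_1-4$. Thus Lemma \ref{spheres} gives
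\[
\dim\mathcal M=2n,\qquad \dim\mathcal B=2n-4,
\]
\[
\dim\mathcal P=(2n+2)+(2n-4)-2n=2n-2 .
\]
Let $\ev$ denote evaluation at $p$ on $\mathcal M$ and $\mathcal P$, and at $p'$ on $\mathcal B$. Put
\[
Z=\ev(\mathcal B)\cup\ev(\mathcal P).
\]
Let $\mathcal M_a$ be the union of the components of $\mathcal M$ on which the $\omega$-area is $a$. Finally, let $U_0$ be the component of $U$ containing $\oE$.

\begin{lemma}\label{missed}
If $D$ or $E'$ is not empty, there is a point $q_1\in U_0$ outside $Z\cup\ev(\mathcal M_a)$.
\end{lemma}
\bproof
Suppose that $D$ is not empty. Since $\oM$ is connected, $U_0$ has a boundary point $x$, and $x\in D\subset O$.

Consider the spheres of $\mathcal M_a$ which meet $O$. By Lemma \ref{spheres}, they lie in the compact set obtained from $\oM$ by deleting $\{r>R\}$ and $\{r'>1\}$. Each of them meets $\Sigma\cap\{r\leq R\}$, which is a compact subset of $U$. By Proposition \ref{confinement}, they all avoid some neighborhood of $x$ in $O$. That neighborhood meets $U_0$ in a non-empty open set, while $Z$ has measure zero. We take $q_1$ in this open set and outside $Z$.

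If $D$ is empty, then $U_0=\oM$, and any point with $r'>1$ will do.
\eproof

Now assume that the conclusion of Theorem \ref{main} is false. Take $q_1$ as in Lemma \ref{missed}, and take a point $q_0$ with $r(q_0)>R$.

By Lemma \ref{spheres}, the only element of $\mathcal M$ over $q_0$ is given by the fiber through $q_0$. It has area $a$, and it meets no sphere of $\mathcal B$. Hence $q_0\notin Z$, and $q_0$ is a regular value of $\ev$ on $\mathcal M_a$ with exactly one preimage.

Choose a generic smooth path $c:[0,1]\to U_0$ from $q_0$ to $q_1$. It is transverse to $\ev$ on $\mathcal M_a$. It avoids $Z$, because $\mathcal B$ and $\mathcal P$ have dimension at most $2n-2$. Then
\[
\mathcal N=\{(m,t)\in\mathcal M_a\times[0,1]:\ \ev(m)=c(t)\}
\]
is a one-dimensional manifold with exactly one boundary point.

We claim that $\mathcal N$ is compact. The spheres in a sequence of $\mathcal N$ have area $a$ and meet the compact set $c([0,1])\subset U$. By Lemma \ref{spheres}, they lie in a compact subset of $\oM$. Proposition \ref{confinement} gives a subsequence converging to a tree of spheres in $U$, passing through some point $c(t)$.

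The intersection numbers of its components with $\Sigma$ are non-negative and add up to one. So one component $u$ has $u\cdot\Sigma=1$, and every other non-constant component covers a sphere of $\mathcal B$. Suppose that there is such another component. There are two possibilities.
\begin{itemize}
\item If $c(t)$ lies on one of these other components, then $c(t)\in\ev(\mathcal B)$.
\item Otherwise $c(t)$ lies on $u$. Since the tree is connected, $u$ meets one of the other components, and $c(t)\in\ev(\mathcal P)$.
\end{itemize}
Both contradict the choice of $c$. Thus the limit is a single sphere, which has area $a$, and the subsequence converges in $\mathcal N$.

A compact one-dimensional manifold has an even number of boundary points. This contradiction completes the proof of Theorem \ref{main}.
\eproof

\section{Non-existence of fillings}

We first take $W=\CC^{n-1}$.

\begin{corollary}\label{EFM}
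Let $M$ be a connected generalized complex manifold with $H^2(M,\RR)=0$. Suppose that, outside a compact set, it is the complement of a ball in the standard symplectic $\RR^{2n}$, with $n\geq2$. Then $M$ is symplectic everywhere, and it is diffeomorphic to $\RR^{2n}$.
\end{corollary}
\bproof
The first assertion is Theorem \ref{main}. The symplectic form is then exact. The theorem of Eliashberg, Floer and McDuff \cite{McDuff} says that a symplectically aspherical filling of the standard contact sphere is diffeomorphic to a ball.
\eproof

\begin{corollary}\label{local}
Let $(X,\omega)$ be a symplectic manifold of dimension at least four. Let $\Omega\subset X$ be a connected subcritical Weinstein domain of codimension zero with $H^2(\Omega,\RR)=0$, for instance a Darboux ball. A generalized complex structure on $X$ which equals $\omega$ outside a compact subset of the interior of $\Omega$ is symplectic everywhere.
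\end{corollary}
\bproof
By Cieliebak's splitting theorem \cite[Theorem 14.16]{CE}, the completion of $\Omega$ is symplectomorphic to $W\times\CC$, where $W$ is the completion of a Weinstein domain. Extend the given structure from $\Omega$ to its completion by the symplectic form, and apply Theorem \ref{main}.
\eproof

A compact generalized complex manifold has \emph{convex boundary} if, on a collar $(1-\epsilon,1]\times\partial M$, its structure is a symplectic form $d(r\alpha)$, with $\alpha$ a contact form on $\partial M$. We use the following two results.

\begin{itemize}
\item (Borman, Eliashberg and Murphy \cite{BEM}.) Every almost contact structure on a closed manifold is homotopic to an overtwisted contact structure.
\item (Eliashberg and Murphy \cite{EM}.) Let $V$ be a compact connected cobordism of dimension $2n\geq6$, with non-empty boundaries $\partial_\pm V$. Suppose that contact structures on $\partial_\pm V$ are given which extend to an almost symplectic structure on $V$, and that the one on $\partial_-V$ is overtwisted. Then $V$ is a Liouville cobordism between these contact structures.
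\end{itemize}

\begin{theorem}\label{overtwisted}
Let $M$ be a compact connected generalized complex manifold of dimension $2n\geq6$, with convex boundary and vanishing first Chern classes. Then no component of $\partial M$ is overtwisted.
\end{theorem}
\bproof
Suppose that a component $N$ is overtwisted. Let $V$ be $N\times[0,1]$ with an open ball removed from its interior, and let $S$ be the new boundary sphere. We regard $V$ as a cobordism with
\[
\partial_-V=N\times\{0\},\qquad \partial_+V=(N\times\{1\})\sqcup S .
\]
Put the symplectization of $N$ on a collar of $\partial_-V$. On a collar of $S$, put the symplectization of the standard contact sphere, with its Liouville field pointing out of $V$. Both can be chosen to induce the orientation of $V$.

The manifold $V$ is obtained from these two collars by attaching a single one-handle. Since $SO(2n)/U(n)$ is connected, the two symplectic forms extend to an almost symplectic structure on $V$. It induces an almost contact structure on $N\times\{1\}$, which we deform to a contact structure by \cite{BEM}. By \cite{EM}, $V$ is then a Liouville cobordism.

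After rescaling its Liouville form and inserting a piece of the symplectization of $N$, we can glue $V$ to $M$ along $N$. Attach the positive half of a symplectization to each remaining boundary component, and call the result $M'$.

The end of $M'$ at $S$ is the complement of a ball in $\CC^{n-1}\times\CC$. There is also a non-empty convex end, coming from $N\times\{1\}$. Up to homotopy, $M'$ is the wedge of $M$ and $S^{2n-1}$. So the restriction $H^2(M',\RR)\to H^2(M,\RR)$ is injective, and $M'$ has vanishing first Chern classes. This contradicts Theorem \ref{main}.
\eproof

For symplectic fillings, this is the known non-fillability of overtwisted contact manifolds \cite{Niederkrueger,BEM}.

\begin{corollary}\label{ball}
For every $n\geq3$ there is a non-degenerate two-form on the closed ball $B^{2n}$, symplectic near the boundary, with the following property. No generalized complex structure on $B^{2n}$, for any closed three-form $H$, agrees with it near the boundary.
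\end{corollary}
\bproof
By \cite{BEM}, the standard almost contact structure of $S^{2n-1}$ is homotopic to an overtwisted contact structure $\ker\alpha$. The form $d(r\alpha)$ on a collar therefore extends to a non-degenerate two-form on the ball. Since $H^2(B^{2n},\RR)=0$, Theorem \ref{overtwisted} excludes an integrable extension.
\eproof

\section{Examples}\label{examples}

We first show that the direction of the Liouville field matters. Let $n=2m$, and let $X$ be the Hopf manifold $(\CC^n\setminus\{0\})/(z\sim2z)$. The holomorphic Poisson structure
\[
\sum_{j=1}^m z_{2j-1}z_{2j}\,\frac{\partial}{\partial z_{2j-1}}\wedge\frac{\partial}{\partial z_{2j}}
\]
descends to $X$. Up to the sign convention for the bivector, the canonical bundle of the associated generalized complex structure is locally spanned by
\[
\rho=\bigwedge_{j=1}^m\bigl(z_{2j-1}z_{2j}+dz_{2j-1}\wedge dz_{2j}\bigr).
\]
Its type change locus is $D=\{z_1\cdots z_n=0\}$. As $X$ is diffeomorphic to $S^1\times S^{2n-1}$, we have $H^2(X,\RR)=0$.

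Remove an open Darboux ball from $X\setminus D$. The result $M$ is a compact generalized complex manifold with $H^2(M,\RR)=0$, whose boundary is a standard \emph{concave} sphere. It is not symplectic everywhere. In fact, no symplectic form on $M$ has this boundary behavior. Such a form would have a primitive equal to the Liouville form near the boundary, and Stokes' theorem would give it negative volume. So type change supplies an extension on the concave side, whereas by Corollary \ref{EFM} it cannot occur on the convex side.

Finally, consider a symplectic nilmanifold, such as a torus or the Kodaira--Thurston manifold. In dimension four, the surgery of \cite{CG} along a symplectic torus fiber produces a type change locus, using only a small neighborhood of that torus. Corollary \ref{local} shows that, in every dimension at least four, no change of structure supported in a Darboux ball can produce one. The same is true in a standard neighborhood of an embedded circle, since such a neighborhood is a subcritical Weinstein domain with $b_2=0$.

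\end{document}
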